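# Seven squares and a flat that is not a limit of periodic flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wise constructed a compact nonpositively curved square complex whose universal cover contains a flat plane that is not a limit of periodic flat planes. We give a short, self-contained proof of his theorem. Our complex has seven squares, and one parity count shows that one of them lies in no periodic flat. No anti-torus is used.

## 1. Introduction

Let $K$ be a compact nonpositively curved square complex with universal cover $\widetilde K$. A *flat* is an isometrically embedded Euclidean plane in $\widetilde K$. It is *periodic* if a subgroup $\mathbb Z^2\le\pi_1K$ stabilizes it and acts cocompactly on it. It is a *limit of periodic flats* if its embedding is a pointwise limit of embeddings of periodic flats.

Gromov asked in which spaces every flat is such a limit [5, §6.B₃]. Wise [10] showed that this can fail for square complexes, by finding a square that lies in a flat but in no periodic flat. We prove his theorem in this strong form, with a different and smaller complex.

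**Theorem.** *There is a nonpositively curved square complex $K$ with two vertices, eight edges and seven squares, containing a square $s$ such that for every lift $\tilde s$ of $s$ to $\widetilde K$:*

1. *some flat contains $\tilde s$;*
2. *no flat containing $\tilde s$ is periodic;*
3. *no flat containing $\tilde s$ is a limit of periodic flats.*

### The previous proof

Wise's complex has fourteen squares, and his proof has three steps.

- **Anti-torus.** A six-square complex $X$ has loops $c,y$ whose axes span an aperiodic plane. This is quoted from his thesis [9]. The flat torus theorem then shows that no nonzero powers of $c$ and $y$ commute.
- **Cross.** A square, four cylinders and three tori are attached to $X$. This produces a plane with three periodic quadrants and one quadrant of the anti-torus.
- **Rectangle.** In a periodic flat through the new square, four copies of that square would be the corners of a rectangle tiled by $X$. This would give a forbidden relation between powers of $c$ and $y$.

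The first step now has alternatives. Anti-tori have been constructed by Rattaggi [7], Janzen–Wise [4], Bondarenko–Kivva [1] and Caprace–Vast [3], the last of whom give a short criterion using finite quotients. These results replace only the first step. They concern products of two trees, where every flat is a limit of periodic flats [11]. I know of no earlier proof that dispenses with the other two steps.

### What is new

We remove the cross and the rectangle, and we need no statement about commuting powers. A single extra square forces an entire vertical line of labels in every flat through it. Moving away from that line, the vertical period doubles at each column, whichever flat we are in, so the extra square never reappears.

The doubling is proved by one count, the lemma in Section 3. Apart from elementary facts about square complexes, nothing is quoted.

### Sources of the ideas

The strategy of finding a square that lies in no periodic flat is Wise's, as is the use of growing periods. Our first six squares are his, glued differently (Remark 2). Attaching annuli to such a complex was used for another purpose by Shepherd [8].

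Parity is the standard test for transitivity on the levels of a binary tree. Our lemma is a geometric form of a transitivity lemma of Malyshev and Pak for the dual Bellaterra automaton [6]. They prove it by solving six linear equations in power series over $\mathbb F_2$. We use a direct count instead.

## 2. The complex

Take two vertices $u$ and $v$. Join them by four *horizontal* edges labelled $0,1,2,z$. At each vertex attach two directed *vertical* loops, labelled $r$ and $t$. The loops at $u$ and the loops at $v$ are different edges, although they share labels.

Attach the seven unit squares below. In each picture the left side is a loop at $u$ (the *$u$-side*), the right side is a loop at $v$ (the *$v$-side*), and both are directed from bottom to top.

```
   1        2        0        0        2        1         z
 +---+    +---+    +---+    +---+    +---+    +---+     +---+
r|   |r  r|   |t  r|   |r  t|   |t  t|   |r  t|   |t   r| s |t
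 +---+    +---+    +---+    +---+    +---+    +---+     +---+
   0        1        2        0        1        2         z
```

This is $K$. The last square is $s$, and we call the other six *ordinary*. Let the letters act on $\{0,1,2\}$ as the permutations

$$r=(0\;1\;2),\qquad t=(1\;2).$$

Thus $r$ is even and $t$ is odd. The following two properties can be read off the pictures. Each holds for the $u$-side and also for the $v$-side.

**(A)** For each $\ell\in\{r,t\}$ and $x\in\{0,1,2\}$, exactly one ordinary square has $\ell$ on the given side and $x$ at the bottom. Its top is $\ell(x)$.

**(B)** Of the three ordinary squares with $r$ on the given side, exactly one has $t$ on the opposite side. Of the three with $t$ on the given side, exactly two do.

The vertex links are bipartite, since every corner joins a vertical edge to a horizontal one. They have no double edges, since by (A) a square is determined by one vertical side together with its bottom, or with its top. So the links have no cycles of length less than four. Hence $K$ is nonpositively curved and $\widetilde K$ is CAT(0) [2, II.4.1, II.5.2, II.5.6].

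We use the usual description of flats in a locally finite CAT(0) square complex, and recall why it holds.

- *Every flat is a union of squares forming the standard grid.* A flat is closed, so by invariance of domain it contains each square whose interior it meets. These squares are dense in it, hence cover it, and they meet edge to edge.
- *Every locally injective combinatorial map from the standard grid is an isometric embedding.* An embedded 4-cycle in a link of girth at least four is isometrically embedded. So straight lines map to local geodesics, which are geodesics [2, II.1.4].

## 3. Proof of the theorem

Lift all labels and directions to $\widetilde K$. A *vertical line* is a bi-infinite directed path of vertical edges. A *strip* is a bi-infinite sequence of squares in which the top edge of each is the bottom edge of the next. Its two sides are vertical lines.

An edge labelled $z$ lies in exactly two squares: it is the top of one lift of $s$ and the bottom of another. So a strip is of one of two kinds.

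- An *$s$-strip* consists of lifts of $s$. Its $u$-side reads $\cdots rrr\cdots$ and its $v$-side reads $\cdots ttt\cdots$.
- An *ordinary strip* consists of ordinary squares.

By (A), exactly three ordinary strips are attached along any vertical line. At each vertex of the line they use the three different horizontal edges $0,1,2$.

### A flat through $\tilde s$

Start with the $s$-strip through $\tilde s$. Add ordinary strips one after another on both sides, always choosing a strip different from the one just crossed. This defines a combinatorial map from the standard grid to $\widetilde K$. The four edges at each vertex have distinct images, so the map is locally injective, and its image is a flat. This proves (1).

### The period doubles

Now let $F$ be any flat containing $\tilde s$. Its column through $\tilde s$ is an $s$-strip $C_0$. Draw $F$ with $C_0$ directed upward and with the $v$-side of $C_0$ on the right. The two vertical sides of a square point the same way, so every vertical edge of $F$ points upward. Thus every column of $F$ is a strip.

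For an even number $p>0$, call a column of $F$ *$p$-good* if it is ordinary, its labels repeat with period $p$, and each block of $p$ consecutive squares has

- an even number of $t$'s on its left side, and
- an odd number of $t$'s on its right side.

**Lemma.** *If a column $C$ of $F$ is $p$-good, then the next column $C'$ to its right is $2p$-good.*

*Proof.* The line between $C$ and $C'$ reads $\cdots www\cdots$, where $w$ is a word of length $p$ with an odd number $|w|_t$ of $t$'s. Since $p$ is even, the number $|w|_r$ of $r$'s is also odd. In particular both letters occur, so $C'$ is not an $s$-strip.

Fix a segment of this line labelled $w$. By (A), three stacks $S_0,S_1,S_2$ of $p$ ordinary squares are attached along it. The stack $S_x$ has bottom $x$ and top $\pi(x)$, where $\pi$ is the permutation obtained by applying the letters of $w$ in order. Since $|w|_t$ is odd, $\pi$ is an odd permutation of three symbols, hence a transposition.

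One of the stacks, say $S_a$, lies in $C$. Since $C$ has period $p$, we have $\pi(a)=a$. So $\pi$ swaps the other two symbols $b$ and $c$. The column $C'$ contains $S_b$ or $S_c$, and therefore consists of alternating copies of them:

$$C'=\cdots S_b\,S_c\,S_b\,S_c\cdots .$$

It has period $2p$. One period of its left side is $ww$, which has an even number of $t$'s.

Now count the $t$'s on the sides of the three stacks opposite $w$. By (B), the total is

$$|w|_r+2|w|_t,$$

which is odd. The stack $S_a$ contributes an even number, because its side opposite $w$ is one period of the left side of $C$. So $S_b$ and $S_c$ together contribute an odd number. Their sides opposite $w$ form one period of the right side of $C'$. ∎

### The square $s$ does not reappear

Let $C_1,C_2,\dots$ be the columns to the right of $C_0$. Distinct horizontal edges at a vertex have distinct labels, so $C_1$ is ordinary. Its left side reads $\cdots ttt\cdots$. Since $t=(1\;2)$, there are two cases.

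- *The horizontal labels of $C_1$ alternate between $1$ and $2$.* Then its right side alternates between $r$ and $t$, so $C_1$ is $2$-good.
- *The horizontal labels of $C_1$ are all $0$.* Then its right side reads $\cdots ttt\cdots$ and lies over $u$. The $u$-side of $s$ is labelled $r$, so $C_2$ is ordinary. The horizontal labels of $C_2$ differ from those of $C_1$, so they alternate between $1$ and $2$. As in the first case, $C_2$ is $2$-good.

By the lemma, all later columns are good, and in particular ordinary. So the half-plane of $F$ to the right of $C_0$ contains no lift of $s$.

If $F$ were periodic, every point of $F$ would be within bounded distance of a translate of $\tilde s$ lying in $F$. Hence $F$ is not periodic, which proves (2).

Finally, suppose that embeddings $f_i$ of flats converge pointwise to an embedding $f$ of $F$. Choose $q$ so that $f(q)$ is the centre of $\tilde s$. For large $i$ the point $f_i(q)$ lies in the interior of $\tilde s$, so the image of $f_i$ contains $\tilde s$. By (2) it is not periodic. This proves (3). ∎

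## 4. Remarks

The proof does not depend on these remarks.

**1. An illustration.** Here is part of one flat through $\tilde s$, showing the columns $C_0,\dots,C_3$.

```
+--z--+--1--+--0--+--2--+
r  s  t     t     t     r
+--z--+--2--+--0--+--1--+
r  s  t     r     r     r
+--z--+--1--+--2--+--0--+
r  s  t     t     r     r
+--z--+--2--+--1--+--2--+
r  s  t     r     r     t
+--z--+--1--+--0--+--1--+
```

Read upward, the right sides of these columns repeat the words $t$, $rt$, $rrrt$ and $trrrrrtt$.

**2. Relation to Wise's squares.** Delete $s$ and $z$. Identify $u$ with $v$, gluing the loop $r$ at each vertex to the loop $t$ at the other. The result is Wise's complex $X$, as drawn in [1, Figure 1], with horizontal and vertical interchanged.

**3. Immersed tori.** Wise also states his result as the absence of an immersed torus through the distinguished square. This follows from (2). In a torus combinatorially immersed in $K$, at least four squares meet at each vertex. The Euler characteristic is zero, so exactly four do. The universal cover of the torus is then the standard grid, and it maps to a periodic flat. So the torus cannot contain $s$.

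**4. No period in any direction.** No nonzero translation preserves the labelling of a flat $F$ through $\tilde s$. If such a translation had a nonzero horizontal component, it or its inverse would carry $\tilde s$ to the right of $C_0$. Suppose instead that it is vertical, of length $n$. The right side of a $2^k$-good column has least period exactly $2^k$, because $2^k$ consecutive edges on it carry an odd number of $t$'s. Such columns occur for every $k\ge1$, so every power of $2$ divides $n$, and $n=0$.
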